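\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{On the torus fibration of asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Li that an end of an asymptotically flat manifold with strongly controlled holonomy is a torus bundle over an ALE end. The period lattice is read off from the lifts of a geodesic ray to its Fermi cone, and the end is covered by finitely many conical charts. The same charts give the ALE coordinates of the base. Short bases, tangent cones and collapsing theory are not used. We also determine the rate at which the fibers converge.
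\end{abstract}

\tableofcontents

\section{Introduction}

How closely must a complete manifold resemble a flat one at infinity if its curvature decays quickly? Let $(M^n,g)$ be complete and noncompact, fix $p\in M$ and put $r=d(p,\cdot)$. Following Chen and Li \cite{CL21}, we assume that $M$ has one end, and call it \emph{asymptotically flat} if
\begin{align}
|Rm|\le \frac{K(r)}{r^2},\qquad K_0(t):=\int_t^\infty \frac{K(s)}{s}\,ds<\infty\quad(t>0), \tag{AF}\label{AF}
\end{align}
for a positive nonincreasing function $K$ on $[0,\infty)$. The large scale geometry of such manifolds was studied by Abresch \cite{Ab85} and Kasue \cite{Ka88}. For polynomially decaying $K$ and Euclidean volume growth, Bando, Kasue and Nakajima \cite{BKN89} showed that the end is ALE. With slower volume growth the end collapses under blow-down, and one imposes a condition on its short loops.

\medskip
\textbf{Strong holonomy control}: For some $\kappa\in(0,1/2)$, the parallel transport $\mathbf r(\gamma_x)$ around a geodesic loop $\gamma_x$ at $x$ of length less than $\kappa r(x)$ satisfies, uniformly in the loop,
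\begin{align}
|\mathbf r(\gamma_x)-I|\to0\quad\text{as}\quad r(x)\to\infty. \tag{SHC}\label{SHC}
\end{align}

Under related assumptions, Minerbe \cite{Mi10} constructed a circle fibration at infinity when the volume grows like $r^{n-1}$. Torus fibers were considered by Niikura \cite{Ni13} for Ricci-flat metrics with cubic curvature decay, and by G.~Chen and X.~Chen \cite{CC21} for hyperk\"ahler $4$-manifolds. The general result is the main theorem of \cite{CL21}. For later work in dimension four without holonomy assumptions, see \cite{LS25,LZ26}.

Our purpose is to give a short proof of the Chen--Li theorem. Fix $\alpha\in(0,1)$ and put
\[
\bar K(t)=\frac1t\int_1^tK_0(s/2)\,ds,
\]
which tends to $0$. We call $(Y^l,h)$ an \emph{ALE end} if $Y$ can be identified with $(R,\infty)\times S$ so that, for the flat metric $h_0=d\rho^2+\rho^2h_S$,
\begin{align}\label{eq:ALE}
|h-h_0|+\rho\,|\na^{h_0}h|+\rho^{1+\alpha}[\na^{h_0}h]_\alpha=O(\bar K(\rho)).
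\end{align}
As in \cite{CL21}, $(S,h_S)$ is a spherical space form $S^{l-1}/\Gamma$ if $l\ge3$, a circle if $l=2$, and a point if $l=1$.

\begin{thm}[Chen--Li]\label{T:main}
Suppose that $(M^n,g)$ satisfies \eqref{AF} and \eqref{SHC}. Then there are a flat torus $\T^m_\infty$ with $0\le m\le n-1$, a compact set $M_0\subset M$, a torus fibration $f:M\setminus M_0\to Y$ over an ALE end $(Y^{n-m},h)$, and a finite open cover $\{\Omega_i\}$ of $M\setminus M_0$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item There are bundle diffeomorphisms $T_i:\Omega_i\to U_i\times\T^m_\infty$, where $U_i\subset\R^{n-m}$ is a cone outside a compact set. If $g_\infty$ denotes the flat product metric, then
\[
\text{(a)}\ \ T_i^*g_\infty=g+O(K_0(r/2)),\qquad \text{(b)}\ \ |\na^2T_i|=O(r^{-1}K(r/2)).
\]
\item Translation in $\T^m_\infty$ defines an action $\mu_i$ on $\Omega_i$ with $\mu_i(a)^*g=g+O(r^{-1}K(r/2))$. On $\Omega_i\cap\Omega_j$ the actions $\mu_i$ and $\mu_j$ agree up to an automorphism of the torus.
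\item There is a metric $\bar g$ on $M\setminus M_0$, invariant under every $\mu_i$, with
\[
|g-\bar g|+|\na\bar g|=O(r^{-1}K(r/2)),\qquad |Rm_{\bar g}|=O(r^{-2}K(r/2)).
\]
The map $f$ is a Riemannian submersion from $\bar g$ to $h$, and $|Rm_h|=O(r^{-2}K(r/2))$.
\item The structure group of $f$ reduces to $\T^m\rtimes G_\infty$, where $G_\infty\subset\mathrm{GL}(m,\Z)$ is the finite group of isometric automorphisms of $\T^m_\infty$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.2]{CL21} with one addition and one correction. The addition is that finitely many conical charts suffice. The correction is in (i)(a), where the error printed in \cite{CL21} is $O(K(r/2))$. If $K_0=O(K)$, for instance if $K$ decays like a power of $r$, Theorem \ref{T:main} gives the printed estimate. For every other decay rate the printed estimate is false, already on a surface (Proposition \ref{P:example}). It does hold for all $K$ on charts of size comparable to $r$, if the flat metric on the torus may depend on the chart (Remark \ref{R:local}).

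The proof in \cite{CL21} has three stages. Buser--Karcher short bases \cite{BK81} of the fundamental pseudo-groups are selected and transported over the end. Local fibrations are then made by smoothing Gromov--Hausdorff approximations, and infinitely many of them are glued by the scheme of \cite{CG90,CFG92,Mi10}. Finally, the theorem of \cite{BKN89} is extended to general $K$ and applied to the base. We replace these stages as follows.

First, we pull $g$ back to a Euclidean cone by Fermi coordinates along a ray. The other lifts of the ray to this cone are asymptotic to translates of the axis, and the translation vectors form a discrete subgroup $L\subset\R^n$. Commutativity and the rank come for free, and any basis of $L$ will do. Second, one weighted average of harmonic coordinates turns the deck transformations into exact translations on the entire cone. Finitely many such cones cover the end, and each chart is matched with the preceding ones by a fiberwise mean. Third, the differential of a transition map between two cones has a limit at infinity. These limits form an orthogonal cocycle, which yields both the structure group and the ALE coordinates.

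Apart from textbook Riemannian geometry, we use only the harmonic coordinates of Jost and Karcher. Several ideas are borrowed. The inequalities \eqref{eq:system} are a form of the sliding estimates for loops in \cite{Mi10,CC21,CL21}, and the conclusion we draw from them corresponds to that of \cite[\S4.2]{CL21}. Lemma \ref{L:rays} belongs to the comparison theory of \cite{Ab85,Ka88}. Harmonic charts are patched by partitions of unity in \cite{BKN89}, and nearby actions are matched by averaging in \cite{GK73,CG90}. The curvature computations in Section \ref{S:metric} follow \cite[\S5]{CL21}. Everything needed from these sources is proved below.

\medskip
{\bf Organization of the paper}: Section 2 contains the example concerning (i)(a). Section 3 fixes notation and collects preliminary facts. In Section 4 we attach a lattice to each ray. Theorem \ref{T:main} is proved in Section 5, and Section 6 ends with a question.

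\section{An example}

\begin{prop}\label{P:example}
For every $K$ as in \eqref{AF} there is a complete metric on $\R^2$ which satisfies \eqref{SHC}, satisfies \eqref{AF} with a constant multiple of $K$, and has the following property. If Theorem \ref{T:main} holds for it with the error $O(K(r/2))$ in (i)(a), then $K_0=O(K)$.
\end{prop}

\begin{proof}
Choose a smooth $\tilde K$ with $K(2s)\le\tilde K(s)\le K(s)$. Let $g=dr^2+\phi(r)^2d\theta^2$, where $\phi=r$ near $0$ and
\[
\phi(r)=1+\int_r^\infty(s-r)\frac{\tilde K(s)}{s^2}\,ds\ \ge\ 1+\tfrac12K_0(4r)
\]
for large $r$. Then $\phi''=\tilde K/r^2$ and $0<-\phi'\le K/r$. This gives the curvature bound. It also gives \eqref{SHC}, since a loop of length less than $r/4$ has rotation angle $|\int\phi'\,d\theta|=O(K(r/2))$.

The volume growth is linear, so $m=1$. Under the stronger estimate, the fiber through a point at distance $2r$ is an embedded circle of length $\ell+O(K(r/2))$, where $\ell$ is constant, and its geodesic curvature tends to $0$. After radial translation these circles subconverge in $C^1$ to a closed geodesic of the flat cylinder. Being embedded, they wind once around the end. Hence $\ell=2\pi$, and their length is at least $2\pi\phi(3r)\ge2\pi+\pi K_0(12r)$. It follows that $K_0(r/2)\le K_0(12r)+K(r/2)\log24=O(K(r/2))$.
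\end{proof}

For example, $K(s)=\log^{-2}(2+s)$ has $K_0(s)\sim1/\log s$, so $K_0\ne O(K)$.

\section{Preliminary results}

\subsection{Weighted estimates}

All statements are meant outside a sufficiently large compact set. The radius $R$ below is enlarged finitely many times, and maps already constructed keep their earlier domains. We write
\[
\ep=K(\lambda r),\qquad \ep_0=K_0(\lambda r),
\]
where the constant $\lambda$ starts at $9/10$. It decreases slightly a finite number of times, mostly when we compare points whose distance is a small multiple of $r$, and it always stays above $1/2$. With this convention
\[
\int_r^\infty\ep(s)\,\frac{ds}s=\ep_0(r),\qquad \ep=O(\ep_0),\qquad \ep_0=O(\bar K).
\]
No doubling property of $K$ is needed.

For a tensor $F$ and a weight $\omega$, we write $F=O_\alpha(\omega)$ for the scale invariant H\"older bound. That is, $|F|=O(\omega)$ and, for some $\eta>0$, the components of $F$ in a parallel frame change by $O(\omega\,(\ell/r)^\alpha)$ along any curve of length $\ell\le\eta r$ in the domain of $F$. Coordinate derivatives are denoted by $D$.

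Suppose that $T$ is a chart with $dT$ and $dT^{-1}$ bounded and $\na^2T=O_\alpha(\ep/r)$. Its Christoffel symbols are the components of $-\na^2T$, so $Dg=O_\alpha(\ep/r)$. Thus H\"older bounds can be tested on coordinate components. Moreover, for a function $u$ with bounded gradient, $\na^2u=O_\alpha(\ep/r)$ is equivalent to $D^2u=O_\alpha(\ep/r)$.

\begin{lem}\label{L:patch}
Let $\omega$ be $\ep$ or $\bar K$. Let $\{\varphi_\nu\}$ be a locally finite partition of unity whose scale invariant $C^{2,\alpha}$ norms at each point have uniformly bounded sum. Let $u_\nu$ be vector valued functions, defined within distance $\eta r$ of $\operatorname{supp}\varphi_\nu$, such that uniformly
\[
u_\nu-u_{\nu'}=O(\omega r),\qquad du_\nu-du_{\nu'}=O(\omega),\qquad \na^2u_\nu=O_\alpha(\omega/r).
\]
Then these three estimates also hold with $u=\sum\varphi_\nu u_\nu$ in place of $u_\nu$.
\end{lem}

\begin{proof}
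Apply the Leibniz rule to $u-u_{\nu'}=\sum_\nu\varphi_\nu(u_\nu-u_{\nu'})$.
\end{proof}

\begin{thm}[Jost--Karcher \cite{JK82}; see {\cite[\S2.8]{Jo83}} and {\cite[Fact 2.9]{BKN89}}]\label{T:JK}
There are $c_0\in(0,1)$ and $C$, depending only on $n$ and $\alpha$, with the following property. Suppose that $\exp_q$ is a diffeomorphism from the ball of radius $\rho$ onto $B(q,\rho)$, that $|Rm|\le\Lambda^2$ there, and that $\Lambda\rho\le c_0$. Then $B(q,c_0\rho)$ has harmonic coordinates in which
\[
|g_{ij}-\delta_{ij}|+\rho|Dg_{ij}|+\rho^{1+\alpha}[Dg_{ij}]_\alpha\le C\Lambda^2\rho^2 .
\]
\end{thm}

From now on we fix a small positive $\delta\le10^{-3}\min\{\kappa,c_0\}$.

\subsection{Geodesic rays}

All rays start at $p$ and have unit speed. For a ray $\gamma$ put
\[
W_\gamma(s)=\{x\in M:\ d(x,\gamma(r(x)))<s\,r(x)\}.
\]

\begin{lem}\label{L:rays}
\begin{enumerate}[label=(\roman*)]
\item There is $R_0$ with the following property. Let $\sigma_1,\sigma_2:[0,b]\to M$ be unit speed minimizing geodesics from $p$, and put $\vartheta(t)=d(\sigma_1(t),\sigma_2(t))/t$. If $R_0\le s\le t\le b$ and $\vartheta(s)<1/2$, then $\vartheta(t)\le2\vartheta(s)$.
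\item For each $s\in(0,1)$, finitely many sets $W_{\gamma_i}(s)$ cover the complement of a compact set.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the second variation formula to a minimizing geodesic from $p$, with parallel fields scaled linearly to vanish at $p$. In the barrier sense this gives
\[
\na^2(r^2/2)\le(1+k(r))g,\qquad k(t)=\frac Ct\int_0^tK(s)\,ds .
\]
The function $k$ is nonincreasing, and $\int_1^\infty k(t)\,dt/t<\infty$ by Fubini's theorem. Let $t<b$, so that $r$ is smooth near $\sigma_1(t)$ and $\sigma_2(t)$. Join these points by a minimizing geodesic $\zeta$ of length $\ell=t\vartheta$. If $\vartheta\le1$, then $\zeta$ lies in $\{r\ge t/2\}$. By the first variation formula, the upper right derivative of $\ell$ satisfies
\[
t\ell'\le\big[\tfrac12(r^2\circ\zeta)'\big]_0^\ell\le(1+k(t/2))\,\ell .
\]
Hence $\vartheta'\le k(t/2)\vartheta/t$ as long as $\vartheta\le1$, and (i) follows.

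For (ii), choose finitely many rays $\gamma_i$ such that every ray $\sigma$ has $d(\sigma(R_0),\gamma_i(R_0))<sR_0/2$ for some $i$. Long minimizing geodesics from $p$ subconverge to rays, so the same holds for all sufficiently long ones. Now apply (i).
\end{proof}

\section{Analysis of the lifts of a ray}

\subsection{The Fermi cone}

Fix a ray $\gamma$. A parallel orthonormal frame identifies each $T_{\gamma(t)}M$ with $\R^n$, and $\gamma'(t)$ with a fixed vector $e$. We write points of $\R^n$ as $z=te+w$ with $w\perp e$, and set
\[
\cC(s)=\{te+w:\ t>R,\ |w|<st\},\qquad \pi(te+w)=\exp_{\gamma(t)}w .
\]
On $\cC(1/10)$ we have $|r\circ\pi-t|\le|w|$, so we use $t$ in place of $r$ in the weights. Let $E(z):\R^n\to T_{\pi(z)}M$ be the frame obtained by parallel transport along $s\mapsto\exp_{\gamma(t)}(sw)$, $0\le s\le1$.

\begin{lem}\label{L:fermi}
On $\cC(1/10)$ we have $d\pi=E+O(\ep|w|^2/t^2)$ and $|\na E|=O(\ep|w|/t^2)$.
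\end{lem}

\begin{proof}
Moving $z$ in a unit direction $\xi=\xi_0e+\xi'$, $\xi'\perp e$, produces a Jacobi field $J$ with $J(0)=\xi_0e$, $J'(0)=\xi'$ and $J(1)=d\pi(\xi)$. The first estimate follows from $|J''|\le C\ep t^{-2}|w|^2|J|$. The derivative $\na_JE$ vanishes at $s=0$, and $\na_s\na_JE=Rm(\partial_s,J)E$. Integration gives the second estimate.
\end{proof}

Thus $\pi$ is a local diffeomorphism, and $\hat g=\pi^*g$ differs from the Euclidean metric by $O(\ep)$. We regard $E$ as a $\hat g$-orthonormal frame on the cone.

\subsection{Estimates of the lifts}

\begin{defn}
A \emph{lift} is a curve $c(t)=te+v(t)$, defined on a maximal subinterval of $[R,\infty)$, such that $\pi(c(t))=\gamma(t)$ and $|v(t)|<40\delta t$. The parallel frame of $\gamma$ pulls back to a parallel frame along $c$, which we write as $E\,Q(t)$ with $Q(t)\in O(n)$.
\end{defn}

Every point over $\gamma(t)$ at distance less than $40\delta t$ from $te$ lies on a unique lift. The estimates in this section are uniform over all lifts.

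\begin{prop}\label{P:ode}
Every lift is defined for all large $t$, and $v(t)$ has a limit $a\in\R^n$, called the limit of the lift. Moreover,
\begin{align}\label{eq:ode}
|Q-I|+|v'|=O(\ep|v|/t),\qquad v=a+O(\ep_0|a|),
\end{align}
and the lift is defined at every $t\ge R$ with $|a|<30\delta t$.
\end{prop}

\begin{proof}
We have $c'=EQe$, and $EQ$ is parallel. Since $|v|<t$, Lemma \ref{L:fermi} gives
\begin{align}\label{eq:system}
|v'|\le|Q-I|+C\ep|v|/t,\qquad |Q'|\le C\ep|v|/t^2 .
\end{align}
A shortest $\hat g$-geodesic from $te$ to $c(t)$ projects to a geodesic loop at $\gamma(t)$ of length less than $\kappa t$. By Lemma \ref{L:fermi} its holonomy is $Q^{-1}+O(\ep)$. Hence \eqref{SHC} gives $Q-I=o(1)$, and so $|v'|<\delta$ if $R$ is large. The condition $|v|<40\delta t$ therefore persists, and the lift exists for all later times. Integrating from infinity,
\begin{align}\label{eq:Q}
|Q(t)-I|\le C\int_t^\infty\ep(s)\frac{|v(s)|}{s^2}\,ds .
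\end{align}
Fix $t$ and put $\Theta=\sup_{s\ge t}|v(s)|/s<\infty$. For large $R$, \eqref{eq:system} and \eqref{eq:Q} give $|v'|\le\Theta/3$ on $[t,\infty)$. Then $\Theta\le|v(t)|/t+\Theta/3$, and hence $|v'(t)|\le|v(t)|/(2t)$. As $t$ was arbitrary,
\[
|v(s)|\le(s/t)^{1/2}|v(t)|\qquad\text{for } s\ge t.
\]
Substituting this in \eqref{eq:Q} and using \eqref{eq:system}, we obtain the first estimate in \eqref{eq:ode}. Since $\ep/t$ is integrable, the existence of $a$ and the second estimate follow from Gronwall's inequality. In particular $|v|\le\frac43|a|$ wherever the lift is defined, so it continues backwards as long as $t\ge R$ and $|a|<30\delta t$.
\end{proof}

A lift $c$ with limit $a$ determines a deck transformation
\[
\tau_c(te+w)=\exp^{\hat g}_{c(t)}\big(EQ(t)w\big)\qquad\text{on}\qquad \mathcal D_a=\{z\in\cC(20\delta):\ |a|<30\delta t\}.
\]
The geodesic in this formula stays within $61\delta t$ of $te$, and it lifts $s\mapsto\exp_{\gamma(t)}(sw)$. Thus $\pi\circ\tau_c=\pi$, and $\tau_c$ is a local isometry of $\hat g$. The matrix of $d\tau_c$ in the frame $E$ consequently has derivative $O(\ep/t)$, and at $te$ it equals $Q(t)=I+O(\ep)$. Hence, on the convex set $\mathcal D_a$,
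\begin{align}\label{eq:tau}
D\tau_c=I+O(\ep),\qquad \tau_cz=z+v(t)+O(\ep t)=z+a+o(t).
\end{align}

\subsection{Flat torus at infinity}

Let $L\subset\R^n$ be the set of limits of lifts.

\begin{thm}\label{T:lattice}
The set $L$ is a discrete subgroup of $e^\perp$, and each $a\in L$ is the limit of exactly one lift $c_a=te+v_a$. The maps $\tau_a=\tau_{c_a}$ have the following properties at $z=te+w\in\cC(2\delta)$.
\begin{enumerate}[label=(\roman*)]
\item If $|a|,|b|<15\delta t$, then $\tau_a\tau_bz=\tau_{a+b}z$.
\item If $z'\in\cC(2\delta)$ and $\pi(z')=\pi(z)$, then $z'=\tau_az$ for some $a\in L$ with $|a|<5\delta t$.
\item There are matrices $B(t)=I+O(\ep_0)$ with $B'=O(\ep/t)$ such that
\[
\tau_az=z+B(t)a+O(\ep t)\qquad\text{whenever } |a|<10\delta t .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $c,\tilde c$ be lifts with limits $a,\tilde a$. By \eqref{eq:tau}, $\tau_c$ is injective, and for large $t$ its image contains the ball of radius $\delta t$ about $c(t)$. So $\tau_c^{-1}\circ\tilde c$ is defined for large $t$. It is a lift, and its limit is $\tilde a-a$ because $D\tau_c\to I$. Hence $L$ is a group. By \eqref{eq:ode}, only the axis has limit $0$, so $a=\tilde a$ implies $c=\tilde c$. We have also shown that $\tau_a\circ c_b=c_{a+b}$ for large $t$.

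If $a\in L$ is small and nonzero, then $c_a(R)$ and $Re$ are distinct points, at distance at most $2|a|$, with the same image under $\pi$. Since $\pi$ is injective near $Re$, the group $L$ is discrete. Next, for $s>0$ the segment from $(t-s)e$ to $c_a(t)$ projects to a curve from $\gamma(t-s)$ to $\gamma(t)$. As $\gamma$ is minimizing, letting $t\to\infty$ gives $s\le|se+a|$. This holds for all $s>0$ and for both $a$ and $-a$, so $a\perp e$.

(i) For fixed $a$ and $b$, the points $z$ in question form a convex set, on which both sides are defined by \eqref{eq:tau}. Both sides cover $\pi$, and they agree far out on the axis. So they agree everywhere.

(ii) Write $z'=t'e+w'$. Then $|t-t'|=d(\gamma(t),\gamma(t'))\le|w|+|w'|$, so $|z'-te|<7\delta t$. Lift the geodesic $s\mapsto\exp_{\gamma(t)}((1-s)w)$ starting from $z'$. Its endpoint lies over $\gamma(t)$ and within $10\delta t$ of $te$, so it is $c_a(t)$ for some $a$ with $|a|<11\delta t$. Thus $z'=\tau_az$. Finally $a=w'-w+o(t)$ by \eqref{eq:tau}, which gives $|a|<5\delta t$.

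(iii) Take any basis $b_1,\dots,b_m$ of $L$. Define $B(t)$ by $B(t)b_k=v_{b_k}(t)$ and $B(t)=I$ on $L^\perp$. The bounds on $B$ follow from \eqref{eq:ode}. For $|a|<15\delta t$, (i) and \eqref{eq:tau} give
\[
v_{a+b_k}(t)-v_a(t)=\tau_a(c_{b_k}(t))-\tau_a(te)=B(t)b_k+O(\ep).
\]
If $|a|<10\delta t$, join $0$ to $a$ by $O(t)$ steps $\pm b_k$, staying within a bounded distance of the segment $[0,a]$. Summing gives $v_a(t)=B(t)a+O(\ep t)$, and \eqref{eq:tau} completes the proof.
\end{proof}

Put $V=\operatorname{span}L$, $m=\dim V\le n-1$ and $\T=V/L$. Then $\R^n/L=V^\perp\times\T$, with the flat metric $g_\infty$. We also set $U(s)=\cC(s)\cap V^\perp$.

\section{Proof of the main theorem}

\subsection{Construction of conical fibrations}

\begin{prop}\label{P:chart}
For each ray $\gamma$ there is a diffeomorphism $T=(y,\theta)$ from an open subset of $M$ onto $U(\delta)\times\T$ such that
\begin{align}\label{eq:chart}
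T^*g_\infty=g+O(\ep_0),\qquad \na^2T=O_\alpha(\ep/r).
\end{align}
For each $s\in(0,\delta]$, the set $\Omega(s)=y^{-1}(U(s))$ satisfies, outside a compact set,
\begin{align}\label{eq:incl}
W_\gamma(s/2)\subset\Omega(s)\subset W_\gamma(3s).
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1: Harmonic coordinates.} The $\hat g$-geodesics from $te$ exist and have no conjugate points up to length $t/20$. A loop at $te$ of length at most $t/50$ contracts by Euclidean dilations through loops shorter than $t/40$. This homotopy lifts under the exponential map, so the loop is not a nontrivial geodesic. By Klingenberg's lemma, the injectivity radius of $\hat g$ at $te$ is at least $t/100$.

Put $t_j=(1+\delta)^j$. Theorem \ref{T:JK} gives coordinates $x_j$ on $\{|z-t_je|<6\delta t_j\}$ with $\na^2x_j=O_\alpha(\ep/t)$. After an affine change, $x_j$ agrees with the identity to first order at $t_je$. The matrix $dx_j(E)$ has derivative $O(\ep/t)$, so Lemma \ref{L:fermi} gives
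\begin{align}\label{eq:xj}
Dx_j=I+O(\ep),\qquad x_j(z)=z+O(\ep t).
\end{align}

\textbf{Step 2: Averaging.} Fix a smooth $\chi\ge0$ equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$. Let $\chi_j=\chi(|x_j-t_je|/(\delta t_j))$, extended by zero. On $\cC(2\delta)$ define
\begin{align}\label{eq:u}
u=\frac{\sum_{j,a}(\chi_j\circ\tau_a)\,u_{j,a}}{\sum_{j,a}\chi_j\circ\tau_a},\qquad u_{j,a}=B(t_j)^{-1}(x_j\circ\tau_a)-a,
\end{align}
where at $z$ the sums run over all $j$ and all $a\in L$ with $z\in\mathcal D_a$.

The support of $\chi_j$ lies in $\cC(6\delta)$, and $a\perp e$. By \eqref{eq:tau}, a nonzero term therefore has $|a|<9\delta t$ and $|t_j-t|<6\delta t$, so there are $O(t^m)$ such terms. On the other hand, $\chi_j(\tau_az)=1$ when $t_j\le t<t_{j+1}$ and $|a|\le\delta t/2$. So the denominator is at least a positive multiple of $t^m$. Since the $\tau_a$ are local isometries, the weights in \eqref{eq:u} form a partition of unity as in Lemma \ref{L:patch}.

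For these terms $B(t_j)=B(t)+O(\ep)$. By \eqref{eq:xj}, \eqref{eq:tau} and Theorem \ref{T:lattice}(iii),
\[
u_{j,a}=B(t)^{-1}z+O(\ep t),\qquad Du_{j,a}=B(t)^{-1}+O(\ep),\qquad \na^2u_{j,a}=O_\alpha(\ep/t).
\]
Lemma \ref{L:patch} now gives
\begin{align}\label{eq:uest}
u=z+o(t),\qquad Du=I+O(\ep_0),\qquad \na^2u=O_\alpha(\ep/t).
\end{align}
Suppose that $|b|<5\delta t$ and that $z,\tau_bz\in\cC(2\delta)$. By Theorem \ref{T:lattice}(i), the substitution $a\mapsto a+b$ matches the nonzero terms at $\tau_bz$ with those at $z$. Hence
\begin{align}\label{eq:equiv}
u(\tau_bz)=u(z)+b .
\end{align}

\textbf{Step 3: Descent.} By \eqref{eq:equiv} and Theorem \ref{T:lattice}(ii), the formula $T(\pi(z))=u(z)\bmod L$ defines a local diffeomorphism $T:\pi(\cC(3\delta/2))\to\R^n/L$, and it satisfies \eqref{eq:chart}.

By \eqref{eq:uest}, $u$ is injective on the convex set $\cC(2\delta)$, and $u(\cC(3\delta/2))$ contains the far part of $\cC(5\delta/4)$. So the image of $T$ contains $U(\delta)\times\T$ after enlarging $R$. To see that $T$ is injective, let $u(z')=u(z)+a$ with $z,z'\in\cC(3\delta/2)$ and $a\in L$. Since $a\perp e$, we get $t'=t+o(t)$ and $z'=z+a+o(t)$. Thus $|a|<5\delta t$ and $\tau_az\in\cC(2\delta)$. Now \eqref{eq:equiv} gives $z'=\tau_az$, so $\pi(z')=\pi(z)$.

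Finally, $y(\gamma(t))=te+o(t)$. By \eqref{eq:chart}, a path from $\gamma(t)$ of length less than $st/2$ cannot leave $\Omega(s)$. Conversely, if $y(x)=te+w\in U(s)$, then $d(x,\gamma(t))\le st+o(t)$, and hence $|r(x)-t|\le st+o(t)$. This proves \eqref{eq:incl}.
\end{proof}

\subsection{Construction of a global fibration}

Put $\beta=\delta/100$. By Lemma \ref{L:rays}(ii) and \eqref{eq:incl}, there are rays $\gamma_1,\dots,\gamma_N$, with lattices $L_i$ and charts $T_i=(y_i,\theta_i)$, such that the sets $\Omega_i(\beta)$ cover the end. Enlarge $R$ so that every intersection of sets $\Omega_i(3\beta)$ is empty or unbounded. Call $i$ and $j$ \emph{adjacent} if $\Omega_i(3\beta)$ meets $\Omega_j(3\beta)$.

\begin{lem}\label{L:trans}
If $i$ and $j$ are adjacent, then $T_j$ is defined on $\Omega_i(3\beta)$, and there
\begin{align}\label{eq:trans}
T_j=A_{ji}T_i+\psi_{ji}.
\end{align}
Here $A_{ji}\in O(n)$ is a constant matrix with $A_{ji}L_i=L_j$, and $\psi_{ji}$ is an $\R^n$-valued function with
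\begin{align}\label{eq:psi}
\psi_{ji}=O(r\bar K),\qquad d\psi_{ji}=O(\ep_0),\qquad \na^2\psi_{ji}=O_\alpha(\ep/r).
\end{align}
If $\Omega_i(3\beta)\cap\Omega_j(3\beta)\cap\Omega_k(3\beta)\ne\emptyset$, then $A_{kj}A_{ji}=A_{ki}$.
\end{lem}

\begin{proof}
By \eqref{eq:incl}, $d(\gamma_i(t),\gamma_j(t))<18\beta t$ for arbitrarily large $t$. By Lemma \ref{L:rays}(i), this distance is less than $36\beta t$ for all large $t$. So the far part of $\Omega_i(3\beta)$ lies in $W_{\gamma_j}(45\beta)$, and hence in $\Omega_j(\delta)$.

Lift $T_j\circ T_i^{-1}$ to a map $\phi:U_i(3\beta)\times V_i\to\R^n$. By \eqref{eq:chart}, $D^2\phi=O_\alpha(\ep/r)$. The $L_i$-periodic matrix $D\phi$ therefore converges along radial lines at the rate $\ep_0$, and its oscillation on a cross-section of the cone is $O(\ep)$. So $D\phi=A_{ji}+O(\ep_0)$ for a constant matrix $A_{ji}$, which is orthogonal by \eqref{eq:chart}.

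For $a\in L_i$ the difference $\phi(z+a)-\phi(z)$ lies in $L_j$. It is thus constant, and equal to its limit $A_{ji}a$. Hence $A_{ji}L_i\subset L_j$, and $\phi(z)-A_{ji}z$ descends to a function $\psi_{ji}$. Radial integration gives the first bound in \eqref{eq:psi}. The cocycle identity is the limit of the chain rule along the unbounded triple intersection. In particular $A_{ij}=A_{ji}^{-1}$, so $A_{ji}L_i=L_j$.
\end{proof}

Since $M$ has one end, the adjacency graph is connected. After composing the charts with orthogonal maps, we may assume that all $L_i$ equal one lattice $L$. Put $V=\operatorname{span}L$ and $\T^m_\infty=V/L$. Each $A_{ji}$ preserves $V$ and $V^\perp$, and its restriction to $V$ lies in the finite group
\[
G_\infty=\{A\in O(V):\ AL=L\}\subset\mathrm{GL}(m,\Z).
\]

We say that $T_i$ and $T_j$ are \emph{compatible} on a set if $d\psi_{ji}$ vanishes there on $\ker dy_i$. This means that $dT_j\circ dT_i^{-1}=A_{ji}$ on $V$, so the relation is symmetric. A \emph{correction} is an $\R^n$-valued function $\xi$ with
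\[
|\xi|+|d\xi|=O(\ep/r),\qquad \na^2\xi=O_\alpha(\ep/r).
\]
Adding corrections to the charts preserves \eqref{eq:chart}, \eqref{eq:trans} and \eqref{eq:psi}, with the same $A_{ji}$. Also, $T_i+\xi$ is still an embedding far out, and its image contains the far part of every narrower cone times $\T^m_\infty$. Indeed, $(T_i+\xi)\circ T_i^{-1}$ lifts to an $L$-equivariant map which is $C^1$-close to the identity on a convex set. In the next proposition, the sets $\Omega_i(s)$ remain those of the original charts.

\begin{prop}\label{P:glue}
Fix $3\beta>s_1>\dots>s_N>2\beta$. After adding corrections, the charts $T_i$ on the sets $\Omega_i(s_N)$ are compatible on all overlaps.
\end{prop}

\begin{proof}
Suppose that the charts $T_i$ with $i<j$ have been made compatible on the sets $\Omega_i(s_{j-1})$. We leave them unchanged and correct $T_j$. Choose $s\in(s_j,s_{j-1})$. For $i<j$ put
\[
\xi=\overline{\psi_{ji}}-\psi_{ji}\qquad\text{on }\Omega_i(s)\cap\Omega_j(s),
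\]
where the bar is the mean over the torus factor of $T_i$. In the chart $T_i$ this mean commutes with differentiation. So $D^2\xi=O_\alpha(\ep/r)$, and both $D\xi$ and $\xi$ have mean zero on each fiber. The fibers have bounded diameter, so $D\xi$ and then $\xi$ are $O(\ep/r)$. Thus $\xi$ is a correction.

The function $\xi$ does not depend on $i$. Indeed, if the point also lies in $\Omega_k(s)$ with $k<j$, then its fiber lies in $\Omega_i(s_{j-1})\cap\Omega_k(s_{j-1})$. By compatibility it is a fiber of both charts, with the same normalized measure, and $\psi_{ki}$ is constant on it. By the cocycle identity $\psi_{ji}-\psi_{jk}\equiv A_{jk}\psi_{ki}\bmod L$, so this difference is constant on the fiber too.

For each $i<j$ choose a cutoff $\zeta_i$, homogeneous of degree zero in the original $y_i$, equal to $1$ on $\Omega_i(s_j)$ and supported in a cone of aperture less than $s$. Put $\zeta=1-\prod_{i<j}(1-\zeta_i)$. Then $\zeta\xi$ extends by zero to a correction on $\Omega_j(s)$, which we add to $T_j$. On $\Omega_i(s_j)\cap\Omega_j(s_j)$ this replaces $\psi_{ji}$ by $\overline{\psi_{ji}}$, which is constant on fibers. This completes the induction.
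\end{proof}

Using the corrected charts, put $\Omega_i=T_i^{-1}(U_i(2\beta)\times\T^m_\infty)$. These sets cover the end. A fiber of $\Omega_i$ which meets $\Omega_j$ lies in $\Omega_i(s_N)\cap\Omega_j(s_N)$, so it is also a fiber of $\Omega_j$. The space $Y$ of fibers is therefore a manifold with charts $y_i$; it is Hausdorff because the fibers are compact. The projection $f$ is a torus bundle with transition maps
\[
T_j\circ T_i^{-1}(y,\theta)=A_{ji}(y,\theta)+\psi_{ji}(y).
\]
This proves Theorem \ref{T:main}(iv), and (i) is contained in \eqref{eq:chart}. The actions $\mu_i(a)x=T_i^{-1}(T_i(x)+a)$ satisfy $\mu_i(a)=\mu_j(A_{ji}a)$ on $\Omega_i\cap\Omega_j$.

\subsection{The invariant metric}\label{S:metric}

In the chart $T_i$ we have $Dg=O_\alpha(\ep/r)$. As the torus has bounded diameter,
\[
(\mu_i(a)^*g)(z)=g(z+a)=g(z)+O(\ep/r),
\]
which proves (ii). Let $\bar g$ be the mean of $\mu_i(a)^*g$ over $a\in\T^m_\infty$. It is invariant, and it is independent of $i$ because automorphisms preserve Haar measure. We have $\bar g-g=O(\ep/r)$ and $D\bar g=O_\alpha(\ep/r)$, and hence $\na\bar g=O(\ep/r)$.

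In coordinates, the curvature tensor with lowered indices has the form
\[
Rm_g=\mathcal L(D^2g)+g^{-1}*Dg*Dg,
\]
where $\mathcal L$ is linear with constant coefficients. Since $\mathcal L$ commutes with the mean,
\[
Rm_{\bar g}=\overline{Rm_g}+O(\ep^2/r^2)=O(\ep/r^2).
\]
Let $h$ be the quotient metric on $Y$. In the chart $y_i$, the matrix $h^{-1}$ is the $V^\perp$-block of $\bar g^{-1}$. So
\begin{align}\label{eq:h}
h=|dy_i|^2+O(\ep_0),\qquad Dh=O_\alpha(\ep/r).
\end{align}
The horizontal lifts of the coordinate fields have coefficients which are smooth functions of $\bar g$, so their brackets are $O(\ep/r)$. O'Neill's formula gives $|Rm_h|=O(\ep/r^2)$. This proves (iii).

\subsection{ALE coordinates at infinity}

Choose cutoffs on $Y$, homogeneous of degree zero in $y_i$, equal to $1$ on $U_i(3\beta/2)$ and supported in $U_i(7\beta/4)$. Dividing by their sum gives a partition of unity $\{\varphi_i\}$ on the far part of $Y$. On $f(\Omega_j)$ define
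\[
F_j=\sum_i\varphi_i\,A_{ji}y_i\ \in V^\perp .
\]
By \eqref{eq:psi} and \eqref{eq:h}, Lemma \ref{L:patch} applies on $(Y,h)$ with $\omega=\bar K$. It gives
\begin{align}\label{eq:F}
F_j=y_j+O(r\bar K),\qquad dF_j=dy_j+O(\bar K),\qquad \na^2F_j=O_\alpha(\bar K/r).
\end{align}
In particular, the $F_j$ are local diffeomorphisms. By the cocycle identity, $F_k=A_{kj}F_j$ holds exactly on overlaps. So the function $\rho=|F_j|$ and the flat metric $h_0=|dF_j|^2$ are globally defined.

The function $\rho$ is comparable to $r$, and hence proper. For large $R$, its $h_0$-gradient flow identifies $\{\rho>R\}$ with $(R,\infty)\times S$, where $S=\{\rho=R\}$ is a closed manifold. Reading this in the charts $F_j$, we find $h_0=d\rho^2+\rho^2h_S$, with $h_S$ locally isometric to the unit sphere of $V^\perp$. Since $M$ has one end, $S$ is connected. It is thus a spherical space form, a circle or a point, according as $n-m\ge3$, $n-m=2$ or $n-m=1$.

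The estimate \eqref{eq:ALE} follows from \eqref{eq:h} and \eqref{eq:F}. Here $\bar K(r)$ is comparable to $\bar K(\rho)$, because $t\bar K(t)$ is increasing and concave. We replace $Y$ by $\{\rho>R\}$, put $M_0=M\setminus f^{-1}(Y)$, and restrict the charts accordingly. The proof of Theorem \ref{T:main} is complete. \qed

\begin{rem}\label{R:local}
Let $z_0=(y_0,\theta_0)$ be far out in the chart $T_i$, and let $g_0$ be the constant metric $g(z_0)$. Since $Dg=O(\ep/r)$, we have $g=g_0+O(K(r/2))$ over $U_i\cap B(y_0,\beta|y_0|)$. Let $P$ be a linear map which is the identity on $V$ and takes the $g_0$-orthogonal complement of $V$ isometrically onto $V^\perp$. Over this set, $P\circ T_i$ is an $O(K(r/2))$-almost isometry onto the product of a Euclidean domain and the flat torus $(V/L,g_0|_V)$. This torus is $O(K_0(r/2))$-close to $\T^m_\infty$. The actions are unchanged, and (i)(b), (ii), (iii) and (iv) hold for these smaller charts as well.
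\end{rem}

\section{Further discussion}

Condition \eqref{SHC} entered only in Proposition \ref{P:ode}, for loops based on the finitely many rays $\gamma_i$. Without it, \eqref{eq:system} still shows that $Q$ converges along any lift which stays in the cone, but the limit may be a nontrivial rotation.

\begin{quest}
Under \eqref{AF} alone, is the end covered by finitely many conical charts modeled on quotients of $\R^n$ by discrete groups of Euclidean motions?
\end{quest}

\end{document}
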